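\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\one{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}
\title[Second Order Time Correlations in LPP]{Second Order Time Correlations in Last Passage Percolation}
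\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the passage time across an $n\times n$ square in exponential last passage percolation. Basu and Ganguly found the order of $\Corr(T_n,T_r)$ for $r\ll n$ and of $1-\Corr(T_n,T_r)$ for $n-r\ll n$, and Ferrari and Occelli found the leading constants in the scaling limit. We prove two term expansions in both regimes, uniformly in finite $n$ and $r$. If $\eps$ denotes the small ratio, $r/n$ or $(n-r)/n$, then there is no correction of relative order $\eps^{1/3}$. The correction of relative order $\eps^{2/3}$ is a multiple of the mean of the Tracy--Widom distribution, with a factor computed from the stationary model, and the remainder has relative order $\eps$. The proof rests on a pointwise expansion for the density of the weight profile with respect to a random walk. This also shows that the total variation distance between the two on a window of length $k\ll n^{2/3}$ is of exact order $kn^{-2/3}$.
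\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{s:intro}

Attach independent standard exponential weights $\omega_v$ to the vertices of $\Z^2$. For $u\preceq v$, the last passage time $T_{u,v}$ is the largest total weight of an up-right path from $u$ to $v$, both endpoints included. Write $\mathbf n=(n,n)$, $G(i,j)=T_{(1,1),(i,j)}$ and $T_n=G(n,n)$, and let $\Gamma_n$ be the geodesic attaining $T_n$. Set $\sigma_n=2^{4/3}n^{1/3}$. Then $(T_n-4n)/\sigma_n$ converges, with all its moments, to a GUE Tracy--Widom variable $\chi$ \cite{J00,LR10}. We put
\[
\mu=\E\chi\approx-1.771,\qquad s_n=\sigma_n^{-1}\sqrt{\Var T_n},\qquad \rho(n,r)=\Corr(T_n,T_r),
\]
so that $s_n^2\to\Var\chi$. Basu and Ganguly \cite{BG18} proved that $\rho(n,r)=\Theta((r/n)^{1/3})$ for $1\ll r\ll n$, and that $1-\rho(n,r)=\Theta(((n-r)/n)^{2/3})$ for $1\ll n-r\ll n$. (Their paths start at the origin, which shifts the indices by one.) This paper replaces these estimates by two term expansions, valid over the same ranges.

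The coefficients come from the stationary model. Given a sequence $S=(S_i)_{i\in\Z}$ with $S_0=0$, define
\[
F(i,0)=S_i,\quad F(0,j)=S_{-j},\quad F(i,j)=\omega_{(i,j)}+\max\{F(i-1,j),F(i,j-1)\}\quad(i,j\ge1),
\]
and let $F_m=F(m,m)$. For $|a|<\frac12$, let $\Q_a$ be the law under which the weights and the steps of $S$ are all independent and, for $i\ge1$, the steps $S_i-S_{i-1}$ and $S_{-i}-S_{-i+1}$ are exponential with rates $\frac12-a$ and $\frac12+a$ respectively. Write $\Q=\Q_0$, and set
\[
h_m(w)=\sigma_m^{-2}\Cov_{\Q_{w/\sigma_m}}(T_m,F_m),\qquad g_m(w)=\sigma_m^{-2}\Var_{\Q_{w/\sigma_m}}(F_m).
\]

\begin{maintheorem}\label{t:main}
There are absolute constants $\delta,C>0$ such that the following hold for all integers $1\le r<n$.
\begin{enumerate}
\item[(i)] If $\eps=r/n\le\delta$, then
\[
\Big|\rho(n,r)-\frac1{s_ns_r}\Big(h_r(0)\,\eps^{1/3}+\frac\mu6\,h_r''(0)\,\eps\Big)\Big|\le C\eps^{4/3}.
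\]
\item[(ii)] If $\eps=(n-r)/n\le\delta$, then
\[
\Big|1-\rho(n,r)-\frac1{2s_ns_r}\Big(g_{n-r}(0)\,\eps^{2/3}+\frac\mu6\,g_{n-r}''(0)\,\eps^{4/3}\Big)\Big|\le C\eps^{5/3}.
\]
\end{enumerate}
\end{maintheorem}

The next theorem identifies the limits of the coefficients. Let $\cA$ be the stationary Airy$_2$ process and $B$ an independent two-sided standard Brownian motion, and define
\[
\xi_w=\max_{x\in\R}\{\cA(x)-x^2+\sqrt2B(x)+2wx\},\qquad h(w)=\Cov(\cA(0),\xi_w),\qquad g(w)=\Var\xi_w .
\]
Thus $\xi_0$ has the Baik--Rains distribution \cite{BR00}, and $g$ is the scaling function of Pr\"ahofer and Spohn \cite{PS04}.

\begin{maintheorem}\label{t:coeff}
The functions $h$ and $g$ extend to entire functions. As $m\to\infty$, $h_m\to h$ and $g_m\to g$ locally uniformly, together with all derivatives. The numbers $h(0)$, $g(0)$ and $g''(0)$ are strictly positive.
\end{maintheorem}

In particular $\rho(n,r)\sim h(0)(\Var\chi)^{-1}(r/n)^{1/3}$ whenever $r\to\infty$ and $r/n\to0$, at any relative speed, and likewise in the other regime. Letting $n\to\infty$ first gives the following statement about the directed landscape $\cL$.

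\begin{corollary}\label{c:limit}
Let $\rho_\infty(t)=\Corr(\cL(0,0;0,t),\cL(0,0;0,1))$. As $\eps\downarrow0$,
\begin{align*}
\Var(\chi)\,\rho_\infty(\eps)&=h(0)\,\eps^{1/3}+\tfrac\mu6h''(0)\,\eps+O(\eps^{4/3}),\\
2\Var(\chi)\,\big(1-\rho_\infty(1-\eps)\big)&=g(0)\,\eps^{2/3}+\tfrac\mu6g''(0)\,\eps^{4/3}+O(\eps^{5/3}).
\end{align*}
\end{corollary}

The coefficient of $\eps^{4/3}$ in the second line is strictly negative. We do not determine the sign of $h''(0)$, nor do we prove that it is nonzero. The next two remarks place these results in the literature.

\begin{remark}
The leading terms in Corollary \ref{c:limit} were predicted by Ferrari and Spohn \cite{FS16} and established by Ferrari and Occelli \cite[Theorems 2.5 and 2.6]{FO19}, whose paper is the closest to this one. They first let $n\to\infty$ with $r/n$ fixed. In the notation of the corollary, their errors are $O(\eps^{2/3-o(1)})$ and $O(\eps^{1-o(1)})$. What is new here is the uniformity in $n$ and $r$, the absence of terms of orders $\eps^{2/3}$ and $\eps$ respectively, and the identification of the terms that follow. Johansson \cite{J20} expanded the limiting two-time distribution function at fixed arguments, through order $\eps^{2/3}$ for distant times and to leading order for close times. Our second terms lie beyond those orders. Related computations in the physics literature appear in \cite{NL17,LD17}.
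\end{remark}

\begin{remark}
Correlation exponents have since been obtained for flat initial data \cite{BGZ21}, the KPZ equation \cite{CGH21}, the inverse-gamma polymer \cite{BSS24} and diffusive initial data \cite{BS23}. These results are up to constant or subpolynomial factors. The method of \cite{BG18} needs only one point estimates, whereas we make essential use of the exact joint law given by the RSK correspondence.
\end{remark}

The main step towards Theorem \ref{t:main} is a sharp form of local stationarity, which may be useful elsewhere. Let $\P_N$ be the law under which $S$ is independent of $\omega$ and is distributed as the weight profile around $\mathbf N$:
\[
(S_i,S_{-i})_{i\ge0}\overset{d}{=}\big(G(N+i,N)-T_N,\ G(N,N+i)-T_N\big)_{i\ge0}.
\]
This profile does not depend on the weights in $(N,\infty)^2$. Hence, under $\P_N$, the pair $(F,\omega)$ restricted to the positive quadrant has the law of $(G(\mathbf N+\cdot)-T_N,\ \omega_{\mathbf N+\cdot})$. Let $\cF_k$ be generated by $\omega$ and $(S_i)_{|i|\le k}$, and put
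\[
D_k=S_k-S_{-k},\qquad M_k=\sqrt k+\max_{|i|\le k}\big|S_i-2|i|\big|.
\]

\begin{maintheorem}\label{t:local}
There are absolute constants $\delta,C>0$ such that for $1\le k\le\delta N$ the law $\P_N$ has a density $R_{N,k}$ with respect to $\Q$ on $\cF_k$, and $\Q$-almost surely
\[
\Big|R_{N,k}-1-\frac{\mu}{6\sigma_N^2}\,(D_k^2-8k)\Big|\le Ce^{Ck^3/N^2}\,\frac{M_k^3}{N}.
\]
\end{maintheorem}

\begin{remark}
Under $\Q$, the variable $M_k$ is of order $\sqrt k$, and $\E_\Q|D_k^2-8k|$ is of order $k$. So, when $kN^{-2/3}$ is below a small constant, the total variation distance between $\P_N$ and $\Q$ on $\cF_k$ is
\[
\frac{|\mu|}{12\sigma_N^2}\,\E_\Q|D_k^2-8k|+O(k^{3/2}/N)=\Theta(kN^{-2/3}).
\]
Comparison with stationary models gave the upper bound $C(kN^{-2/3})^{3/8}$ in \cite{BBS21}, and the exponent $1/2$ up to logarithms for related quantities in \cite{BF22,EJS23}. For fixed $k$ the rate on the diagonal is thus $N^{-2/3}$, faster than the cube root rate proved in \cite{EJS23} and expected there to be optimal. That the Airy$_2$ process has a bounded density against Brownian motion is a theorem of Dauvergne \cite{D24}.
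\end{remark}

\subsection{Key ideas and organization of the paper}
Both regimes concern an $m\times m$ box with $m\ll n$ whose boundary condition has law $\P_{n-m}$. For $r$ close to $n$ this is clear, and for small $r$ it follows on rotating the square. Only the $O(m^{2/3})$ boundary steps nearest to the corner matter, so everything reduces to Theorem \ref{t:local}. The function $D_k^2-8k$ is the second derivative of $d\Q_a/d\Q$ at $a=0$. The theorem therefore says that the profile behaves like a stationary one whose parameter $a$ has mean zero and ``variance'' $\mu/(3\sigma_N^2)$. This number is negative, so the description is only formal.

To prove the theorem we view the profile as the top line of an interlacing array. We use the Gibbs structure of the array, in the spirit of Corwin and Hammond \cite{CH14}, but integrate out the height of the top line rather than condition on its endpoints. If interlacing with the second line is ignored, the resulting density is an even function of $D_k$ alone, varying on the scale $N^{1/3}$. Its Taylor expansion gives the quadratic term. Interlacing matters only when the top two lines come within $O(\sqrt k)$ of each other. This costs $(\sqrt k/N^{1/3})^3$, the cubic repulsion familiar from Hammond's work \cite{H22}. The Cauchy--Schwarz inequality reduces both estimates to bounds on the characteristic polynomial of a single Laguerre ensemble.

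The coefficient of the quadratic term is found by testing the expansion on two observables. One is $T_{n+1}-T_n$; the link between the speed of growth and fluctuations of the slope goes back to Krug and Meakin \cite{KM90}. The other is the weight that $\Gamma_n$ collects in the last column, whose mean is exactly $\E T_n/n$.

\subsection*{Organization of the paper}
Section \ref{s:local} proves Theorem \ref{t:local}, assuming Propositions \ref{p:edge} and \ref{p:kappa}. Theorem \ref{t:main} is deduced in Section \ref{s:main}, and Theorem \ref{t:coeff} and Corollary \ref{c:limit} in Section \ref{s:coeff}. Proposition \ref{p:kappa} is proved in Section \ref{s:kappa}, and Proposition \ref{p:edge} in Section \ref{s:edge}. The results we take from the literature are stated in Appendix \ref{s:app}.

The letters $C,c$ denote positive constants that may change from line to line, and $\delta$ is a small absolute constant that is decreased finitely many times. Note that $1\le k\le\delta N$ forces $N$ to be large. We write $\|\cdot\|_p$ for the norm of $L^p(\Q)$ and $\|\cdot\|$ for that of $L^2(\R)$. The inequalities of Doob and Rosenthal give $\|M_k\|_p\le C_p\sqrt k$.

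\section{Local expansion of the weight profile}\label{s:local}

Fix $1\le k\le\delta N$ and set
\[
\Lambda=1+\frac{k^3}{N^2},\qquad t_*=4N+2k,\qquad \varpi(t)=1+\frac{(t-t_*)^4}{N^{4/3}},\qquad \gamma_N=\frac{4^k}{(N-1)!^2}.
\]
Factors $e^{C\Lambda}$ will absorb constants and powers of $\Lambda$. Let $\bE_N$ denote expectation over the interlacing array $(\lambda^{(i)})_{|i|\le k}$ with $N$ lines described in Theorem \ref{t:schur}. We write this array as $(x,S,y)$, where $\lambda_1^{(i)}=x+S_i$ is the top line, $S_0=0$, and $y$ is the array formed by the other $N-1$ lines. Then $(x,S)$ is distributed as $T_N$ together with the profile around $\mathbf N$. For an array $y$ with any number of lines, define
\[
\psi^y_\pm(t)=e^{-t/2}\prod_l\big(t-y_l^{(\pm k)}\big)\,\one\{t>y_1^{(\pm k)}\}.
\]
We omit the superscript when there is no ambiguity. Derivatives of $\psi_\pm$ are taken on $(y_1^{(\pm k)},\infty)$ and extended by zero. As $\psi_\pm$ is continuous, $\psi_\pm'$ is also its weak derivative on $\R$.

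\begin{lemma}\label{l:peel}
Let $\cO$ be the condition that $x+S_{i-1}\ge y_1^{(i)}$ and $x+S_{-i+1}\ge y_1^{(-i)}$ for $1\le i\le k$. For measurable $\Xi\ge0$,
\[
\bE_N\,\Xi=\gamma_N\,\E_\Q\,\bE_{N-1}\int_\R\Xi(x,S,y)\,\psi_+(x+S_k)\,\psi_-(x+S_{-k})\,\one_{\cO}\,dx,
\]
where $\E_\Q$ averages over $S$ and $\bE_{N-1}$ over $y$.
\end{lemma}

\begin{proof}
We factor the density \eqref{e:schur}. The array $\lambda$ interlaces exactly when $y$ interlaces, the steps of $S$ away from $0$ are nonnegative, and $\cO$ holds. In that case $x+S_{\pm k}\ge y_1^{(\pm k)}$. Next, $\Delta(\lambda^{(\pm k)})=\Delta(y^{(\pm k)})\prod_l(x+S_{\pm k}-y_l^{(\pm k)})$. The top line contributes the exponential factor
\[
e^{-x-S_k-S_{-k}}=e^{-(x+S_k)/2}\,e^{-(x+S_{-k})/2}\,e^{-(S_k+S_{-k})/2},
\]
and the last term on the right is $4^k$ times the density of $(S_i)_{|i|\le k}$ under $\Q$. Finally $Z_{N-1,0}/Z_{N,0}=(N-1)!^{-2}$.
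\end{proof}

Hence $R_{N,k}$ exists and equals $H(D_k)-U(S)$, where
\begin{align*}
H(d)&=\gamma_N\,\bE_{N-1}\int\psi_+(t+d)\,\psi_-(t)\,dt,\\
U(S)&=\gamma_N\,\bE_{N-1}\int\psi_+(x+S_k)\,\psi_-(x+S_{-k})\,\one_{\cO^c}\,dx.
\end{align*}
Both terms are controlled by the following proposition, whose proof is deferred to Section \ref{s:edge}.

\begin{proposition}\label{p:edge}
For $1\le k\le\delta N$ and $p=0,1,2$,
\[
\gamma_N\,\bE_{N-1}\int\varpi\,\big(\psi_\pm^{(p)}\big)^2dt\le e^{C\Lambda}N^{-2p/3},\qquad
\gamma_N\gamma_{N-1}\,\bE_{N-2}\int\varpi\,\psi_\pm^4\,dt\le e^{C\Lambda}N^{-1}.
\]
\end{proposition}

\begin{lemma}\label{l:contact}
We have $0\le U(S)\le e^{C\Lambda}M_k^3N^{-1}$. If one of the factors $|x+S_{\pm k}-t_*|$ is inserted in the integral defining $U$, the bound holds with $N^{-2/3}$ in place of $N^{-1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:peel} to the array $y=(x',S',z)$, so that $S'$ is averaged under $\Q$ and $z$ under $\bE_{N-2}$. Let $M'_k$ be defined from $S'$, and put $L=2+M_k+M_k'$ and $b=x-x'$. On $\cO^c$ we have $b\le L$, and $\psi^y_+(x+S_k)\ne0$ forces $b\ge S'_k-S_k\ge-L$. Wherever the integrand is nonzero,
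\[
\psi_\pm^y(x+S_{\pm k})=(b+S_{\pm k}-S'_{\pm k})\,\psi_\pm^z(x+S_{\pm k})\le2L\,\psi_\pm^z(x+S_{\pm k}).
\]
Dropping the remaining indicators gives
\[
U(S)\le\gamma_N\gamma_{N-1}\,\E_\Q\Big[4L^2\int_{-L}^Ldb\ \bE_{N-2}\int\prod_{\pm}\psi_\pm^z(x'+b+S_{\pm k})\,\psi_\pm^z(x'+S'_{\pm k})\,dx'\Big].
\]
A product of four numbers is at most the average of their fourth powers, and the shifts disappear on integrating over $x'$. By Proposition \ref{p:edge}, $U(S)\le e^{C\Lambda}N^{-1}\E_\Q L^3$, where only $S'$ is averaged, and $\E_\Q L^3\le CM_k^3$. For the last assertion, use $|t-t_*|\le N^{1/3}\varpi(t)^{1/4}$ and attach $\varpi^{1/4}$ to the corresponding factor.
\end{proof}

\begin{lemma}\label{l:smooth}
The function $H$ is even and twice continuously differentiable, with
\[
|H''(0)|\le e^{C\Lambda}N^{-2/3},\qquad |H''(d)-H''(0)|\le e^{C\Lambda}|d|N^{-1}.
\]
\end{lemma}

\begin{proof}
The law of $y$ is invariant under $i\mapsto-i$, so $H$ is even. The functions $\psi_\pm$ lie in the Sobolev space $H^1(\R)$, and their norms are square integrable by Proposition \ref{p:edge}. Hence $H\in C^2$ and
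\[
H''(d)=-\gamma_N\,\bE_{N-1}\int\psi_+'(t+d)\,\psi_-'(t)\,dt.
\]
The first bound follows from the Cauchy--Schwarz inequality. For the second, let $d>0$ and $\nabla_df=f(\cdot+d)-f$. Since $H''$ is even,
\[
H''(d)-H''(0)=\tfrac12\gamma_N\,\bE_{N-1}\int\nabla_d\psi_+'\,\nabla_d\psi_-'\,dt.
\]
Splitting the integral at $t=y_1^{(\pm k)}$, we get
\[
\|\nabla_d\psi_\pm'\|^2\le d\sup(\psi_\pm')^2+2\|\psi_\pm'\|\cdot d\|\psi_\pm''\|\le4d\,\|\psi_\pm'\|\,\|\psi_\pm''\|.
\]
The Cauchy--Schwarz inequality and Proposition \ref{p:edge} with $p=1,2$ finish the proof.
\end{proof}

\begin{proposition}\label{p:expansion}
There are numbers $\kappa_N=O(N^{-2/3})$, not depending on $k$, such that for $1\le k\le\delta N$,
\[
\big|R_{N,k}-1-\tfrac12\kappa_N(D_k^2-8k)\big|\le e^{C\Lambda}M_k^3N^{-1}.
\]
\end{proposition}

\begin{proof}
Let $\kappa_{N,k}=H''(0)$. Since $|D_k|\le2M_k$, the last two lemmas give
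\[
R_{N,k}=H(0)+\tfrac12\kappa_{N,k}D_k^2+O(e^{C\Lambda}M_k^3/N).
\]
Subtract the $\Q$-expectation of this identity, using $\E_\Q R_{N,k}=1$ and $\E_\Q D_k^2=8k$. This proves the claim with $\kappa_{N,k}$ in place of $\kappa_N$.

Both $R_{N,k}$ and $D_k^2-8k$ are $\Q$-martingales in $k$. Let $l=\lceil k/2\rceil$. Condition the expansion at $k$ on $\cF_l$ and compare it with the expansion at $l$ to obtain
\[
|\kappa_{N,k}-\kappa_{N,l}|\,\|D_l^2-8l\|_2\le e^{C\Lambda}k^{3/2}/N.
\]
The fourth cumulant of $D_l$ is positive, so $\|D_l^2-8l\|_2\ge8l$. Summing over successive halvings gives $|\kappa_{N,k}-\kappa_{N,1}|\le e^{C\Lambda}\sqrt k/N$. As $|D_k^2-8k|\le12M_k^2$, we may take $\kappa_N=\kappa_{N,1}$.
\end{proof}

Theorem \ref{t:local} follows from this and the next proposition, which is proved in Section \ref{s:kappa}.

\begin{proposition}\label{p:kappa}
We have $\kappa_N=\mu/(3\sigma_N^2)+O(1/N)$.
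\end{proposition}

We close the section by restating Proposition \ref{p:expansion} in the form in which it will be used. On $\cF_k$, the density of $\Q_a$ with respect to $\Q$ is $Q_k(a)=(1-4a^2)^ke^{aD_k}$, and $Q_k''(0)=D_k^2-8k$. For complex $a$ with $|a|\le1/8$,
\begin{equation}\label{e:tilt}
\|Q_k(a)\|_2^2=|1-4a^2|^{2k}\big(1-16(\operatorname{Re}a)^2\big)^{-k}\le e^{Ck|a|^2}.
\end{equation}
So if $\Phi\in L^2(\Q)$ is $\cF_k$-measurable, then $\phi(a)=\E_{\Q_a}\Phi=\E_\Q[Q_k(a)\Phi]$ extends analytically to $|a|<1/8$. Moreover $|\phi''(0)|\le Ck\|\Phi\|_2$, and for $k\le\delta N$,
\begin{equation}\label{e:test}
\big|\E_{\P_N}\Phi-\phi(0)-\tfrac12\kappa_N\phi''(0)\big|\le e^{C\Lambda}k^{3/2}N^{-1}\|\Phi\|_2.
\end{equation}

\section{Proof of the correlation expansions}\label{s:main}

We first transfer the expansion to the passage times across an $m\times m$ box. Let $u_i=(i,1)$ and $u_{-i}=(1,i)$ for $i\ge1$, and for $1\le k\le m$ set
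\[
F_m^k=\max_{1\le|i|\le k}\{S_i+T_{u_i,\mathbf m}\}.
\]
Then $F_m^k$ is $\cF_k$-measurable and $T_m\le F_m^k\le F_m^m=F_m$. A bar will denote subtraction of $4m$ followed by division by $\sigma_m$.

\begin{proposition}\label{p:box}
Let $\varphi:\R^2\to\R$ be measurable with at most polynomial growth, and let $\phi_m(w)=\E_{\Q_{w/\sigma_m}}\varphi(\bar T_m,\bar F_m)$. For each $K$, the function $\phi_m$ is analytic on $|w|<\min\{K,\sigma_m/8\}$ and bounded there uniformly in $m$. For $1\le m\le\delta N$,
\[
\E_{\P_N}\varphi(\bar T_m,\bar F_m)=\phi_m(0)+\frac\mu6\Big(\frac mN\Big)^{2/3}\phi_m''(0)+O\Big(\frac mN\Big),
\]
where the implied constant depends only on $\varphi$.
\end{proposition}

\begin{proof}
For $j\ge0$ let $k_j=\min\{m,\lceil2^jm^{2/3}\rceil\}$ and $\Phi_j=\varphi(\bar T_m,\bar F_m^{k_j})$. Put $\Psi_0=\Phi_0$ and $\Psi_j=\Phi_j-\Phi_{j-1}$, so that $\varphi(\bar T_m,\bar F_m)$ is the finite sum $\sum_j\Psi_j$. By Theorem \ref{t:stat}(ii), the norms $\|\Phi_j\|_4$ are bounded uniformly in $j$ and $m$. By Theorem \ref{t:stat}(iii), $\Q(\Psi_j\ne0)\le Ce^{-c8^j}$. Therefore $\|\Psi_j\|_2\le C_\varphi e^{-c8^j}$, with $c$ absolute. Since $k_j\le2^{j+1}m^{2/3}$, \eqref{e:tilt} gives
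\begin{equation}\label{e:terms}
\big|\E_\Q[Q_{k_j}(w/\sigma_m)\Psi_j]\big|\le C_\varphi\exp(C2^j|w|^2-c8^j),\qquad |w|\le\sigma_m/8.
\end{equation}
Summing over $j$ proves the first assertion.

By Proposition \ref{p:kappa}, \eqref{e:test} remains true with $\mu/(3\sigma_N^2)$ in place of $\kappa_N$. Apply it to each $\Psi_j$, with $k=k_j$. The main terms add up to those in the statement, because $\partial_a^2=\sigma_m^2\partial_w^2$. The errors add up to at most
\[
C_\varphi\,\frac mN\sum_{j\ge0}2^{3j/2}\exp\big(C\delta^28^j-c8^j\big),
\]
and the series converges once $\delta$ is small.
\end{proof}

By Cauchy's estimates, $h_m$, $g_m$ and their second derivatives at $0$ are bounded uniformly in $m$. Also $s_n$ is bounded away from $0$ and $\infty$, being a positive sequence with a positive limit.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $N=n-r$ and $X=T_{(N+1,N+1),\mathbf n}$. Rotating the square by $180$ degrees, and then using that $X$ and $T_N$ are independent, we find
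\[
\Cov(T_r,T_n)=\Cov(X,T_n)=\Cov(X,T_n-T_N)=\Cov_{\P_N}(T_r,F_r).
\]
Apply Proposition \ref{p:box} with $m=r$ to $\varphi(x,y)=xy$ and to $\varphi(x,y)=y$. The mean of $\bar T_r$ is bounded and does not depend on the law of $S$, so
\[
\sigma_r^{-2}\Cov(T_r,T_n)=h_r(0)+\tfrac\mu6(r/N)^{2/3}h_r''(0)+O(r/N).
\]
Now use $r/N=\eps(1+O(\eps))$ and multiply by $\sigma_r/(s_ns_r\sigma_n)=\eps^{1/3}/(s_ns_r)$.
\end{proof}

For the second part we need to know that the variance changes slowly, even over a single step.

\begin{lemma}\label{l:var}
We have $|\Var T_{N+1}-\Var T_N|\le CN^{-1/3}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Use the notation of Section \ref{s:local} with $k=1$. The pair $(T_N,T_{N+1})$ has the law of $(x,x+F_1)$, where $F_1=\omega_{(1,1)}+\max\{S_1,S_{-1}\}$ and $\omega_{(1,1)}$ is independent of the array. With $Y=x+\frac12(S_1+S_{-1})-t_*$,
\begin{equation}\label{e:varsplit}
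\Var T_{N+1}-\Var T_N=2\Cov(Y,F_1)+\Cov_{\P_N}\big(\omega_{(1,1)}-\min\{S_1,S_{-1}\},\,F_1\big).
\end{equation}
Under $\Q$ the minimum is a standard exponential variable independent of $|D_1|$, so the last covariance would be $1-1=0$. By Proposition \ref{p:expansion} it is $O(N^{-2/3})$ under $\P_N$.

Let $\Phi=F_1-\E_{\P_N}F_1$ and $\hat\psi_\pm(t)=(t-t_*)\psi_\pm(t)$. Note that $Y$ is the average of the two numbers $x+S_{\pm1}-t_*$. So Lemma \ref{l:peel} gives $\Cov(Y,F_1)=\E_\Q[(\hat H(D_1)-\hat U)\Phi]$, where $|\hat U|\le CM_1^3N^{-2/3}$ by Lemma \ref{l:contact}, and
\[
\hat H(d)=\tfrac12\gamma_N\,\bE_{N-1}\int\big[\hat\psi_+(t+d)\,\psi_-(t)+\psi_+(t+d)\,\hat\psi_-(t)\big]dt.
\]
Since $(t-t_*)^2\le N^{2/3}\varpi(t)$, Proposition \ref{p:edge} shows that $\gamma_N\bE_{N-1}\|\hat\psi_\pm\|^2\le CN^{2/3}$ and $\gamma_N\bE_{N-1}\|\hat\psi_\pm'\|^2\le C$. As in Lemma \ref{l:smooth}, it follows that $\hat H$ is even, $|\hat H(0)|\le CN^{1/3}$ and $\sup|\hat H''|\le CN^{-1/3}$. Hence
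\[
\Cov(Y,F_1)=\hat H(0)\,\E_\Q\Phi+O(N^{-1/3}).
\]
Finally $\E_\Q\Phi=O(N^{-2/3})$ by Proposition \ref{p:expansion}, and \eqref{e:varsplit} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $m=n-r$. Then $T_n-T_r$ has the law of $F_m$ under $\P_r$. By Theorem \ref{t:stat}(i) and $\sigma_m^3=16m$,
\[
\E_{\Q_{w/\sigma_m}}\bar F_m=\frac{w^2}{1-4w^2/\sigma_m^2}.
\]
So Proposition \ref{p:box} with $\varphi(x,y)=y$ gives $\E_{\P_r}\bar F_m=O(\eps^{2/3})$. For $\varphi(x,y)=y^2$ we have $\phi_m(w)=g_m(w)+O(w^4)$, and therefore
\[
\sigma_m^{-2}\Var(T_n-T_r)=g_m(0)+\tfrac\mu6\,\eps^{2/3}g_m''(0)+O(\eps).
\]
We insert this in the identity
\[
1-\rho(n,r)=\frac{\Var(T_n-T_r)-(s_n\sigma_n-s_r\sigma_r)^2}{2s_ns_r\sigma_n\sigma_r}.
\]
Lemma \ref{l:var} gives $|s_n\sigma_n-s_r\sigma_r|\le Cmn^{-2/3}$, so the second term of the numerator contributes $O(\eps^2)$. It remains to note that $\sigma_m^2/(\sigma_n\sigma_r)=\eps^{2/3}(1+O(\eps))$.
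\end{proof}

\section{Limits of the coefficients}\label{s:coeff}

Let $\xi_w^K$ be defined like $\xi_w$, with the maximum restricted to $|x|\le K$. Let $X_w$ be the location of the unrestricted maximum.

\begin{proof}[Proof of Theorem \ref{t:coeff}]
Let $\varphi$ be a polynomial, and keep the notation from the proof of Proposition \ref{p:box}. Fix $w\in\R$ and write $x=i/(2^{5/3}m^{2/3})$. By Theorem \ref{t:dl} and Donsker's theorem, under $\Q_{w/\sigma_m}$ the independent processes
\[
\sigma_m^{-1}\big(T_{u_i,\mathbf m}-4m+2|i|\big)\qquad\text{and}\qquad\sigma_m^{-1}\big(S_i-2|i|\big)
\]
converge in law, locally uniformly in $x$, to $\cA(x)-x^2$ and $\sqrt2B(x)+2wx$. Thus $(\bar T_m,\bar F_m^{k_j})$ converges in law to $(\cA(0),\xi_w^{K_j})$, jointly in $j$, where $K_j=2^{j-5/3}$.

Applied to $\varphi^2$, the bound \eqref{e:terms} shows that $\E_{\Q_{w/\sigma_m}}\Phi_j^2$ is bounded uniformly in $j$ and $m$. By uniform integrability, $\E_{\Q_{w/\sigma_m}}\Phi_j$ tends to $\E\varphi(\cA(0),\xi_w)$ when first $m\to\infty$ and then $j\to\infty$. Applied to $\varphi$, the same bound allows us to exchange the two limits. So $\phi_m(w)\to\E\varphi(\cA(0),\xi_w)$ for real $w$. By Proposition \ref{p:box} and Vitali's theorem, $\phi_m$ converges locally uniformly on $\mathbb C$ to an entire function. Taking for $\varphi$ the monomials of degree at most two proves the first two assertions.

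The Baik--Rains distribution is not degenerate, so $g(0)>0$. Comparing Theorem \ref{t:main}(i) with the lower bound $\rho(n,r)\ge c(r/n)^{1/3}$ of \cite[Theorem 2(i)]{BG18}, valid for large $r$ and small $r/n$, gives $h(0)>0$.

By Theorem \ref{t:argmax}, $g''/4$ is the density of $X_0$, so $g''\ge0$. Suppose that $g''(0)=0$. As $g''$ is smooth and nonnegative, this implies $\P(|X_0|\le\eta)\le C\eta^3$ for $\eta\le1$. Passing to the limit in Theorem \ref{t:stat}(iii) gives $\P(\xi_0^{K_l}>\xi_0^{K_j})\le Ce^{-c8^j}$ for all $l>j$, and hence $\P(|X_0|>K)\le Ce^{-cK^3}$. For $w\in\R$ and $K>\eta$, the Cameron--Martin formula on $[-K,K]$ and the Cauchy--Schwarz inequality give
\[
\P(|X_w|\le\eta)\le\P(\xi_w^\eta=\xi_w^K)\le e^{2w^2K}\,\P(\xi_0^\eta=\xi_0^K)^{1/2}\le Ce^{2w^2K}\big(\eta^3+e^{-cK^3}\big)^{1/2}.
\]
With $K=\sqrt{\log(1/\eta)}$ the right side is $o(\eta)$. By the stationarity of $\cA$ and of the increments of $B$, the variable $X_w$ has the law of $X_0+w$. So the density of $X_0$ vanishes at $-w$ for every $w$, which is impossible.
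\end{proof}

\begin{proof}[Proof of Corollary \ref{c:limit}]
By Theorems \ref{t:dl} and \ref{t:stat}(ii), $\rho(n,\lfloor tn\rfloor)\to\rho_\infty(t)$ for $0<t<1$. Let $n\to\infty$ in Theorem \ref{t:main} and apply Theorem \ref{t:coeff}.
\end{proof}

Propositions \ref{p:kappa} and \ref{p:edge} are proved in the two remaining sections.

\section{The last column determines the coefficient}\label{s:kappa}

Here we prove Proposition \ref{p:kappa}. From the preceding sections we use only Proposition \ref{p:expansion}, \eqref{e:tilt} and \eqref{e:test}. For $j\ge1$ define
\[
\mathcal B_j=\{F(j,i-1)>F(j-1,i)\text{ for }2\le i\le j\},\qquad Y_j=\omega_{(j,1)}\one_{\mathcal B_j},\qquad f_j(a)=\E_{\Q_a}Y_j .
\]
On $\mathcal B_j$ the geodesic ending at $(j,j)$ passes through $(j,1)$. Both $\mathcal B_j$ and $Y_j$ are $\cF_j$-measurable.

\begin{lemma}\label{l:queue}
We have $\Q(\mathcal B_j)+\|Y_j\|_2\le Ce^{-cj}$. Moreover $\sum_jf_j(0)=4$ and $\sum_jf_j''(0)=96$.
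\end{lemma}

\begin{proof}
Work under $\Q_a$ and put $\alpha=\frac12+a$. Let $A_i=F(j-1,i)-F(j-1,i-1)$ and $V_i=F(j,i)-F(j-1,i)$. Then
\[
V_i=\omega_{(j,i)}+(V_{i-1}-A_i)_+ .
\]
By Theorem \ref{t:stat}(i), the $A_i$ are independent exponential variables of rate $\alpha$. They are independent of the weights in column $j$ and of $V_0=S_j-S_{j-1}$, which is exponential of rate $1-\alpha$. Thus the $V_i$ are the sojourn times in a stationary $M/M/1$ queue with interarrival times $A_i$ and service times $\omega_{(j,i)}$. The event $\mathcal B_j$ says that customers $1,\dots,j$ belong to one busy period. For $j\ge2$ it implies
\[
V_1+\sum_{i=2}^{j-1}\omega_{(j,i)}>\sum_{i=2}^jA_i,
\]
so a Chernoff bound at $a=0$ proves the first assertion.

Now tag a customer in the two-sided stationary queue. By stationarity, $\sum_jf_j(a)$ is the expectation of the total service time of all customers from the start of the tagged customer's busy period up to and including the tagged one. If all service times are multiplied by $b$, the tagged sojourn time is a convex function of $b$ with mean $(1/b-\alpha)^{-1}$, and that total is almost surely its derivative at $b=1$. Convexity allows us to differentiate under the expectation, so
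\[
\sum_jf_j(a)=(1-\alpha)^{-2}=(\tfrac12-a)^{-2}.
\]
By \eqref{e:tilt} the series converges uniformly in a complex neighbourhood of $0$, and may therefore be differentiated term by term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kappa}]
Let $e_n=\E T_n-4n$, and let $n$ be large. Apply \eqref{e:test} to $F_1$ and to $F_2$, using $\E_{\Q_a}F_m=4m/(1-4a^2)$. This gives
\begin{equation}\label{e:speed}
e_{n+1}-e_n=16\kappa_n+O(1/n),\qquad e_{n+2}-e_n=32\kappa_n+O(1/n).
\end{equation}
In particular $\kappa_{n+1}-\kappa_n=O(1/n)$, so $\kappa_{n-j}=\kappa_n+O(j/n)$ for $j\le n/2$.

Multiply the weights in column $i$ by $b_i$. The derivative of $\E T_n$ in $b_i$ at $(1,\dots,1)$ is the expected weight of $\Gamma_n$ in column $i$. By Theorem \ref{t:schur}(ii) it does not depend on $i$, so it equals $\E T_n/n$. Taking $i=n$,
\[
\frac{\E T_n}n=\sum_{j=1}^n\E\big[\omega_{(n,n-j+1)}\,;\ (n,n-j+1)\in\Gamma_n\big].
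\]
For $j<n$ the $j$th term is $\E_{\P_{n-j}}Y_j$. Let $J=\lfloor\sqrt n\rfloor$. The terms with $j>J$ add up to at most $(\E T_n^2)^{1/2}\,\P_{n-J}(\mathcal B_J)^{1/2}$. This is $O(ne^{-c\sqrt n})$ by Lemma \ref{l:queue}, because $\|R_{n-J,J}\|_2\le C$. Applying \eqref{e:test} and Lemma \ref{l:queue} to the other terms, we obtain
\begin{equation}\label{e:column}
4+\frac{e_n}n=\sum_{j\le J}\Big(f_j(0)+\tfrac12\kappa_{n-j}f_j''(0)+O\big(j^{3/2}e^{-cj}/n\big)\Big)+O(1/n)=4+48\kappa_n+O(1/n).
\end{equation}
Together, \eqref{e:speed} and \eqref{e:column} give $e_{n+1}=(1+\frac1{3n})e_n+O(1/n)$. We know that $e_n/\sigma_n\to\mu$, and the recursion shows that
\[
\frac{e_{n+1}}{\sigma_{n+1}}-\frac{e_n}{\sigma_n}=O(n^{-4/3}).
\]
Summing from $n$ to infinity yields $e_n=\mu\sigma_n+O(1)$. By \eqref{e:column}, $\kappa_n=\mu\sigma_n/(48n)+O(1/n)$, which is the claim since $\sigma_n^3=16n$.
\end{proof}

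\section{Edge estimates for characteristic polynomials}\label{s:edge}

This section proves Proposition \ref{p:edge}. Fix $1\le k\le\delta N$; by symmetry it suffices to treat $\psi_+$. Let $\mathsf m(ds)=s^ke^{-s}ds$ on $(0,\infty)$. Its orthonormal polynomials are $P_j=(-1)^j\sqrt{j!/(j+k)!}\,L_j^{(k)}$, where $L_j^{(k)}$ are the Laguerre polynomials. Let $\mathcal H\subset L^2(\mathsf m)$ be the space of polynomials of degree less than $N$, and define
\[
W=\frac{4^k(N+k-1)!}{(N-1)!},\qquad \nu(t)=\sum_{j<N}\int_t^\infty P_j^2\,d\mathsf m,\qquad K_p(t)=W\sum_{j<N}\Big(\frac{d^p}{dt^p}\big[e^{-t/2}P_j(t)\big]\Big)^2 .
\]
These two sums are unchanged if $(P_j)$ is replaced by another orthonormal basis of $\mathcal H$. Our first lemma is a variant of Widom's bound on a gap probability by the exponential of a trace \cite{W02}.

\begin{lemma}\label{l:trace}
For $t>0$ and $p=0,1,2$,
\[
\gamma_N\,\bE_{N-1}\,\psi_+^{(p)}(t)^2\le e^{1-\nu(t)}K_p(t),\qquad \gamma_N\gamma_{N-1}\,\bE_{N-2}\,\psi_+(t)^4\le e^{2-\nu(t)}K_0(t)K_1(t).
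\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\phi_1,\dots,\phi_N$ of $\mathcal H$ with $\int_0^t\phi_i\phi_j\,d\mathsf m=(1-\alpha_j)\one_{i=j}$. Then $\alpha_j\in[0,1]$, $\sum_j\alpha_j=\nu(t)$, and $\Delta(x_1,\dots,x_N)=\pm Z_{N,k}^{1/2}\det[\phi_j(x_i)]$. Let $\ell_1,\dots,\ell_q$ be linear functionals on $\mathcal H$. Apply $\ell_i$ to the $i$th variable of $\Delta$ for $i\le q$, and call the resulting function of the other $N-q$ variables $\Delta_\ell(y)$. Expand the determinant along its first $q$ rows. The complementary minors are orthogonal on $(0,t)^{N-q}$, so
\begin{align*}
\frac1{Z_{N,k}}\int_{t>y_1>\dots>y_{N-q}>0}\Delta_\ell(y)^2\prod_l\mathsf m(dy_l)
&=\sum_{|J|=q}\big(\det[\ell_i\phi_j]_{i\le q,\,j\in J}\big)^2\prod_{j\notin J}(1-\alpha_j)\\
&\le e^{q-\nu(t)}\prod_{i\le q}\sum_j(\ell_i\phi_j)^2 .
\end{align*}
The inequality uses $1-\alpha\le e^{-\alpha}$, the Cauchy--Binet formula and Hadamard's inequality.

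For the first bound take $q=1$ and $\ell_1P=\frac{d^p}{dt^p}[e^{-t/2}P(t)]$, so that $\Delta_\ell(y)=\psi_+^{(p)}(t)\Delta(y)$. For the second take $q=2$, $\ell_1P=\frac d{dt}[e^{-t/2}P(t)]$ and $\ell_2P=e^{-t/2}P(t)$. The derivative must then fall on the factor $x_1-x_2$, so $\Delta_\ell(y)=\psi_+(t)^2\Delta(y)$. Under $\bE_{N-q}$ the vector $y^{(k)}$ has law $Z_{N-q,k}^{-1}\Delta(y)^2\prod_l\mathsf m(dy_l)$. It remains to note that $\gamma_NZ_{N,k}/Z_{N-1,k}=W$ and $\gamma_{N-1}Z_{N-1,k}/Z_{N-2,k}\le W$.
\end{proof}

\begin{lemma}\label{l:nu}
For all $t>0$ we have $\nu(t)\ge c_1N^{-1/2}(t_*-t)_+^{3/2}-C\Lambda$, where $c_1>0$ does not depend on $\delta\le1/2$.
\end{lemma}

\begin{proof}
Recall the recurrence $sP_j=b_{j+1}P_{j+1}+(2j+k+1)P_j+b_jP_{j-1}$, where $b_j=\sqrt{j(j+k)}$. For integers $l\ge2$ and $i\ge1$ with $il\le N/2$, let
\[
q_i=\sum_{N-il<j<N-(i-1)l}\sin^2\Big(\frac{\pi(N-j)}l\Big)P_j\in\mathcal H .
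\]
For fixed $l$ these polynomials are mutually orthogonal. For $N-il\le j\le N$, both $b_j$ and $\frac12(2j+k+1)$ equal $t_*/4+O(il+k^2/N)$. So, up to this error, multiplication by $s-t_*$ acts on the coefficients of $q_i$ as $t_*/4$ times the second difference. The second differences are $O(l^{-2})$ and are supported on $l+1$ indices, while $\|q_i\|_{L^2(\mathsf m)}^2\ge cl$. Hence, for an absolute $C_0\ge2$,
\[
\|(s-t_*)q_i\|_{L^2(\mathsf m)}\le C_0\big(Nl^{-2}+il+k^2/N\big)\|q_i\|_{L^2(\mathsf m)} .
\]
Let $d=t_*-t\le5N$. If $d<6C_0k^2/N$, then $N^{-1/2}d_+^{3/2}\le C\Lambda$ and there is nothing to prove. Otherwise take $l=\lceil(6C_0N/d)^{1/2}\rceil\ge2$ and $1\le i\le d/(6C_0l)$, so that $il\le N/2$. The right side above is then at most $\frac d2\|q_i\|_{L^2(\mathsf m)}$. By Chebyshev's inequality, at least three quarters of the mass of $q_i^2\,d\mathsf m$ lies in $(t,\infty)$. Completing the normalized $q_i$ to an orthonormal basis of $\mathcal H$, we get
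\[
\nu(t)\ge\tfrac34\lfloor d/(6C_0l)\rfloor\ge c_1N^{-1/2}d^{3/2}-1.\qedhere
\]
\end{proof}

Set $\theta=\max\{N^{-1/3},4k/N\}$ and $\eta=\min\{c_1/4,1/16\}$. Then $1\le N\theta^3\le64\Lambda$, and $\theta\le\max\{\delta^{1/3},4\delta\}$ is small with $\delta$.

\begin{lemma}\label{l:kernel}
If $\delta$ is small enough, then for $p=0,1,2$,
\[
K_p(t)\le e^{\eta N}\quad(0<t\le N),\qquad K_p(t)\le\theta^{2p+1}e^{\theta(t_*-t)+C\Lambda}\quad(t\ge N).
\]
\end{lemma}

\begin{proof}
Let $a_j=\frac{d^p}{dt^p}[e^{-t/2}L_j^{(k)}(t)]$. Then
\[
K_p(t)=4^k\sum_{j<N}\beta_ja_j^2,\qquad\text{where }\ \beta_j=\prod_{i=j+1}^{N-1}\Big(1+\frac ki\Big)\le\binom{N+k}k\le e^{\eta N/2}
\]
for small $\delta$. The generating function of the Laguerre polynomials gives
\[
\sum_{j\ge0}a_jz^j=(-\zeta/2)^p(1-z)^{-k-1}e^{-t\zeta/2},\qquad\zeta=\frac{1+z}{1-z}.
\]
For $0<\vartheta\le\frac12$ put $\varrho=\frac{1-\vartheta}{1+\vartheta}$, $z=-\varrho e^{\mathrm iv}$ with $|v|\le\pi$, and $u=(1+\varrho)^2/|1-z|^2$. Direct computation shows that
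\[
u^{-1}=1-(1-\vartheta^2)\sin^2(v/2),\qquad\operatorname{Re}\zeta=\vartheta u,\qquad|\zeta|^2=\vartheta^2+(1+\vartheta^2)(u-1).
\]
In particular $1+cv^2\le u\le\vartheta^{-2}$ and $|\zeta|\le\vartheta^{-1}$. By Parseval's identity,
\begin{equation}\label{e:parseval}
4^k\sum_{j\ge0}\varrho^{2j}a_j^2=\frac{(1+\vartheta)^{2k+2}}{4^{p+1}}\int_{-\pi}^\pi|\zeta|^{2p}u^{k+1}e^{-t\vartheta u}\,\frac{dv}{2\pi}\le\Big(\frac2\vartheta\Big)^{2k+6}e^{-t\vartheta}.
\end{equation}
We shall also use $e^{4\vartheta}\le\varrho^{-2}\le e^{4\vartheta+C\vartheta^3}$.

For $t\le N$ take $\vartheta=\theta$. Since $2k+6\le2\theta N$, we get
\[
K_p(t)\le\exp\big(\eta N/2+C\theta N+2\theta N\log(2/\theta)\big)\le e^{\eta N}.
\]

Now let $t\ge N$. For the terms with $j\le N/10$ take $\vartheta=\frac12$. Their contribution to $K_p(t)$ is at most $e^{\eta N/2}9^{N/10}4^{2k+6}e^{-t/2}\le e^{\eta N-t/4}$. As $\eta\le1/16$ and $\theta\le1/8$, this is at most $e^{-N/16-\theta t}\le C\theta^5e^{-\theta t}$.

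For the terms with $j>N/10$ take $\vartheta=\theta$. Then $\beta_j\le e^{10k(N-j)/N}\le\varrho^{2j-2N}$. Since $k+1\le N\theta/2$, we have $u^{k+1}e^{-t\theta u}\le e^{-t\theta}e^{-N\theta(u-1)/2}$. By the equality in \eqref{e:parseval}, these terms contribute at most
\[
\varrho^{-2N}(1+\theta)^{2k+2}e^{-t\theta}\int_{-\pi}^\pi\big(\theta^2+2(u-1)\big)^pe^{-N\theta(u-1)/2}\,dv.
\]
The factor in front of the integral is at most $e^{\theta(t_*-t)+C\Lambda}$. Because $(N\theta)^{-1}\le\theta^2$, the integrand is at most $C\theta^{2p}e^{-cN\theta v^2}$, and the integral is at most $C\theta^{2p+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:edge}]
Multiply the bounds of Lemma \ref{l:trace} by $\varpi(t)$ and integrate over $t>0$. By Lemmas \ref{l:nu} and \ref{l:kernel}, the range $t\le N$ contributes at most $N^4e^{2\eta N-c_1N+C\Lambda}\le e^{C\Lambda}N^{-2}$ to each integral.

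For $t\ge N$ write $s=t_*-t$, and note that $\varpi(t)\le1+\theta^4s^4\le Ce^{\theta|s|/2}$. For $s\ge0$ we have $3\theta s-c_1N^{-1/2}s^{3/2}\le CN\theta^3\le C\Lambda$. Hence, for $q=1,2$,
\[
\int_N^\infty\varpi(t)\,e^{q\theta(t_*-t)-\nu(t)}\,dt\le e^{C\Lambda}\int_\R e^{-\theta|s|/2}\,ds\le e^{C\Lambda}\theta^{-1}.
\]
By Lemma \ref{l:kernel}, this range contributes at most $e^{C\Lambda}\theta^{2p}$ to the first integral and $e^{C\Lambda}\theta^3$ to the second. Since $\theta\le4(\Lambda/N)^{1/3}$, the proposition follows.
\end{proof}

\appendix
\section{Results from the literature}\label{s:app}

For $\lambda\in\R^N$ write $|\lambda|=\sum_l\lambda_l$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$. Write $\lambda\prec\lambda'$ if $\lambda_1'\ge\lambda_1\ge\lambda_2'\ge\dots\ge\lambda_N'\ge\lambda_N\ge0$. Let $Z_{N,k}=\prod_{j=0}^{N-1}j!\,(j+k)!$.

\begin{theorem}\label{t:schur}
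\emph{(i)} For $N,k\ge1$, the function
\begin{equation}\label{e:schur}
\frac{\Delta(\lambda^{(k)})\,\Delta(\lambda^{(-k)})}{Z_{N,0}}\,e^{|\lambda^{(0)}|-|\lambda^{(k)}|-|\lambda^{(-k)}|}\,\one\{\lambda^{(-k)}\succ\dots\succ\lambda^{(0)}\prec\dots\prec\lambda^{(k)}\}
\end{equation}
is a probability density on $(\R^N)^{2k+1}$. Under it, $(\lambda_1^{(i)},\lambda_1^{(-i)})_{0\le i\le k}$ is distributed as $(G(N+i,N),G(N,N+i))_{0\le i\le k}$. Each of $\lambda^{(\pm k)}$ has the Laguerre density $Z_{N,k}^{-1}\Delta(\lambda)^2\prod_l\lambda_l^ke^{-\lambda_l}$ on $\lambda_1>\dots>\lambda_N>0$.

\emph{(ii)} If the weights in column $i$ are multiplied by $b_i>0$, the law of $T_n$ is symmetric in $b_1,\dots,b_n$.
\end{theorem}

This is the exponential form of the identity between last passage times along a down-right path and a Schur process; see \cite[Theorem 5.2]{J06}, or \cite[Sections 2.3 and 2.4]{DY25}. To obtain (i), take geometric weights of parameter $q$ and the path with corners $(N,N+k)$, $(N,N)$ and $(N+k,N)$. That identity gives an interlacing array of partitions the probability
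\[
(1-q)^{N^2+2kN}\,s_{\lambda^{(k)}}(1^N)\,s_{\lambda^{(-k)}}(1^N)\,q^{|\lambda^{(k)}|+|\lambda^{(-k)}|-|\lambda^{(0)}|},\qquad s_\lambda(1^N)=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\]
Multiplying the array by $1-q$ and letting $q\uparrow1$ yields \eqref{e:schur}. Part (ii) is the limit of the symmetry of Schur polynomials.

\begin{theorem}\label{t:stat}
\emph{(i)} Under $\Q_a$, the increments of $F$ along any row are independent exponential variables of rate $\frac12-a$, and those along any column are independent exponential variables of rate $\frac12+a$. In particular $\E_{\Q_a}F_m=4m/(1-4a^2)$.

\emph{(ii)} For $p\ge1$ and $m\ge1$, $\|T_m-4m\|_p+\|F_m-4m\|_p\le C_pm^{1/3}$.

\emph{(iii)} For $1\le k\le m$, $\Q(F_m^k\ne F_m)\le Ce^{-ck^3/m^2}$.
\end{theorem}

Part (i) is the Burke property \cite[Lemma 4.2]{BCS06}. For (ii) see \cite{LR10} and \cite[Theorem 3.1]{EGO22}. Part (iii) is the exit point upper bound in \cite[Section 3]{EJS23}.

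\begin{theorem}[\cite{DOV22,DV21}]\label{t:dl}
Give $u=(u_1,u_2)\in\Z^2$ the space coordinate $(u_1-u_2)/(2^{5/3}n^{2/3})$ and the time coordinate $u_2/n$. In these coordinates, $\sigma_n^{-1}(T_{u,v}-2|v-u|_1)$ converges in law to the directed landscape $\cL(x,s;y,t)$, uniformly on compact subsets of $\{s<t\}$. The process $x\mapsto\cL(x,0;0,1)$ has the law of $\cA(x)-x^2$.
\end{theorem}

\begin{theorem}[\cite{P22}; see also \cite{MT17}]\label{t:argmax}
The function $\cA(x)-x^2+\sqrt2B(x)$ almost surely has a unique maximizer, and this maximizer has density $g''/4$.
\end{theorem}

The last theorem is used only to show that $g''(0)>0$.

\end{document}
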